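\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ud}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Comparison of solutions in a kinetic reaction model]
{Decay to equilibrium and macroscopic limit for a kinetic reaction model by comparison of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given for the results of Neumann and Schmeiser on a kinetic generation-recombination model.
The difference of two solutions satisfies a linear system which preserves positivity and mass.
Comparison with constant states then yields pointwise exponential decay to equilibrium, without entropy, linearization, or smallness assumptions.
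Comparison with spatial translates yields decay in $H^1$ and replaces the averaging lemma in the macroscopic limit.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The model}
This note is concerned with the equations
\begin{equation}\label{nonlin}
\begin{split}
&\partial_t f+v\cdot\nabla_xf=\chi_1(v)-\rho_g f \,,\\
&\partial_t g+v\cdot\nabla_xg=\chi_2(v)-\rho_f g\,,
\end{split}
\end{equation}
proposed by Neumann and Schmeiser \cite{NS} for two species which are created and annihilated in pairs.
Here $t\ge0$, $x\in\T^3=\R^3/\mathbb{Z}^3$, $v\in\R^3$, and $\rho_h=\int h\,\ud v$. Of the velocity profiles we ask
\begin{equation}\label{ass:chi}
 \chi_j>0\,,\qquad \int_{\R^3}\chi_j\,\ud v=1\,,\qquad j=1,2\,,
\end{equation}
and of the initial data $(f_0,g_0)$ that
\begin{equation}\label{ass:data}
 \rho_-\chi_1\le f_0\le\rho_+\chi_1\,,\qquad \chi_2/\rho_+\le g_0\le\chi_2/\rho_-\,,
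\end{equation}
with arbitrary constants $0<\rho_-\le\rho_+$. These are the bounds of \cite{NS}, where $\rho_-=\rho_\infty-\gamma_1$ and
$\rho_+=\rho_\infty+\gamma_2$. The right hand sides of \eqref{nonlin} have the same velocity integral, so the identity
\begin{equation}\label{rhoinf}
 \int_{\T^3}(\rho_f-\rho_g)\,\ud x=\rho_\infty-\frac1{\rho_\infty}
\end{equation}
defines a constant $\rho_\infty\in[\rho_-,\rho_+]$. The corresponding equilibrium is $(\rho_\infty\chi_1,\chi_2/\rho_\infty)$.

The main decay result of \cite{NS} is exponential convergence to this state when $\rho_\pm$ are close to $\rho_\infty$, in weighted $L^2$
(Theorem~7 there, in the arXiv numbering) and in weighted $H^1$ (Theorem~4). It is obtained by perturbing the linear hypocoercivity theories of
\cite{DMS} and \cite{MN}. Favre, Pirner, and Schmeiser \cite{FPS} removed the smallness assumption in $L^2$ by adding the corrector of
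\cite{DMS} to the logarithmic entropy. The shortest previous argument known to us is the condensed version of their proof in
\cite[Section~2]{BLR}. It combines a lower bound for the entropy dissipation, moment equations, and estimates for an auxiliary Poisson problem,
and it uses fourth moments of $\chi_j$.

In Section~\ref{sec:pointwise} we use none of these tools. The distance from the solution to a constant barrier is nonnegative and has a known
mass. Transport spreads this mass over the torus, and so the barrier can be moved towards the equilibrium by a fixed fraction of its distance.
This gives pointwise decay under \eqref{ass:chi} and \eqref{ass:data} alone, which contains the $L^2$ result. The $H^1$ result is deduced in
Section~\ref{sec:H1}. The spreading estimate is a Doeblin condition, and its derivation by iterating Duhamel's formula follows the treatment of
linear kinetic equations by Ca\~nizo, Cao, Evans, and Yolda\c{s} \cite{CCEY}. Turning a lower bound into decay of the oscillation is a classical
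device for Markov chains and parabolic equations. The observation made here is that both apply directly to the nonlinear system \eqref{nonlin}.
The resulting rate is explicit, but far from sharp.

The other principal result of \cite{NS} (Theorem~10) is the macroscopic limit, proved there by a weighted averaging lemma and interpolation in
fractional Sobolev spaces. In Section~\ref{sec:limit} we keep the entropy estimate and the moment equations of \cite{NS}, but take compactness
from $L^1$ contraction and translation invariance. The non-concentration hypothesis on $\chi_j$ is then not needed. This source of compactness
goes back to the theory of scalar conservation laws \cite{Kru}; for diffusive limits of $L^1$-contractive kinetic models see \cite{PT,SV}. The
link between order, mass, and contraction is that of Crandall and Tartar \cite{CT}. No result of the papers cited is used below.

\subsection{Existence of solutions}
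With $p=f/\chi_1$, $q=g/\chi_2$, and $\D=\partial_t+v\cdot\nabla_x$, the system reads
\begin{equation}\label{pq}
 \D p=1-\av{q}p\,,\qquad \D q=1-\av{p}q\,.
\end{equation}
The bracket is the velocity average with weight $\chi_1$ for quantities belonging to the first species ($p$, and later $u,a,U,r_1$) and with
weight $\chi_2$ for the second ($q$, and later $w,b,W,r_2$). Thus $\av p=\rho_f$ and $\av q=\rho_g$. Solutions are mild solutions: we fix Borel
representatives of the data satisfying \eqref{ass:data} everywhere, and read all equations as ordinary differential equations along the lines
$t\mapsto(x+tv,v)$. Throughout,
\[
 K=\max\{\rho_+,1/\rho_-\}\ge1\,.
\]
The following statement and its proof are essentially those of \cite[Theorem~1]{NS}.

\begin{theorem}\label{existence}
Under \eqref{ass:chi} and \eqref{ass:data}, the initial value problem for \eqref{pq} has a unique bounded global solution. It satisfies
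$\rho_-\le p\le\rho_+$ and $\rho_-\le 1/q\le\rho_+$. In particular, $p$ and $q$ take values in $[1/K,K]$.
\end{theorem}

\begin{proof}
Given $(\bar p,\bar q)$ with these bounds, solve $\D p=1-\av{\bar q}p$ and $\D q=1-\av{\bar p}q$. Since $1/\av{\bar q}\in[\rho_-,\rho_+]$,
this interval is invariant for $p$, and likewise $[1/\rho_+,1/\rho_-]$ is invariant for $q$. On a time interval of length $T$, the map
$(\bar p,\bar q)\mapsto(p,q)$ has Lipschitz constant at most $KT$ in the supremum norm. Take its fixed point for $T=1/(2K)$ and repeat.
Uniqueness follows from Gronwall's lemma.
\end{proof}

\subsection{Differences of solutions}
If $(p,q)$ and $(\tilde p,\tilde q)$ solve \eqref{pq}, subtraction shows that
\begin{equation}\label{diff}
 u=p-\tilde p\,,\qquad w=\tilde q-q
\end{equation}
(note the opposite signs) solve
\begin{equation}\label{lin}
 \D u=a\av{w}-\av{b}u\,,\qquad \D w=b\av{u}-\av{a}w\,,
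\end{equation}
with $a=\tilde p$ and $b=q$. From now on, $a$ and $b$ may be any Borel functions of $(x,v,t)$ with values in $[1/K,K]$. For $Z=(u,w)$ we define
the \emph{mass} and the norms
\[
 \mu(Z)=\int_{\T^3}\big(\av u+\av w\big)\,\ud x\,,\qquad
 \|Z\|_s^s=\int_{\T^3}\big(\av{|u|^s}+\av{|w|^s}\big)\,\ud x\,,\quad s=1,2\,.
\]

\begin{lemma}\label{contraction}
For bounded data, \eqref{lin} has a unique solution which is bounded on bounded time intervals. Nonnegative data give nonnegative solutions, also
if bounded nonnegative sources are added. Without sources, $\mu(Z)$ is constant and $\|Z\|_1$ is nonincreasing.
\end{lemma}

\begin{proof}
Absorb $\av bu$ and $\av aw$ in integrating factors. The remaining coefficients are positive, so Picard iteration preserves nonnegativity. The
velocity averages of the two right hand sides add up to zero, so the mass is constant. The last claim follows by splitting the data into positive
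and negative parts.
\end{proof}

\section{Long time properties}

\subsection{Pointwise decay}\label{sec:pointwise}
Let $Q=[0,1)^3$. Since $\chi_j>0$, we can fix $\eta\in(0,1]$ such that $\{v\in Q:\chi_j(v)<\eta\}$ has measure at most $1/32$ for $j=1,2$. We put
\[
 c=\frac{\eta^2}{128}\,,\qquad \kappa=\frac{c\,e^{-6K}}{K^4}\,,\qquad \lambda=\frac{\kappa}{6K^2}\,.
\]

\begin{lemma}\label{spreading}
A nonnegative solution of \eqref{lin} with mass $\mu$ satisfies $u\ge\kappa\mu$ and $w\ge\kappa\mu$ everywhere at time $t=6$.
\end{lemma}

\begin{proof}
Averaging over a free flight of duration $\tau$ is a convolution on the torus:
\[
 \int_{\R^3}h(x-\tau v)\chi_j(v)\,\ud v=(k^j_\tau*h)(x)\,,\qquad
 k^j_\tau(y)=\frac1{\tau^3}\sum_{n\in\mathbb{Z}^3}\chi_j\Big(\frac{y+n}{\tau}\Big)\,.
\]
For $1\le\tau\le2$ we have $Q/\tau\subset Q$, so the term $n=0$ shows that $k^j_\tau\ge\eta/8$ outside a subset of $\T^3$ of measure at most
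$\tau^3/32\le1/4$. In the convolution of two such kernels, both factors are therefore at least $\eta/8$ on half of the torus. Hence
\begin{equation}\label{two-flights}
 k^1_\sigma*k^2_\tau\ge c\qquad\text{for }1\le\sigma,\tau\le2\,.
\end{equation}

The functions $U=e^{Kt}u$ and $W=e^{Kt}w$ satisfy $\D U\ge\av W/K$ and $\D W\ge\av U/K$. Thus
\begin{equation}\label{duhamel}
 U(x,v,t)\ge u(x-tv,v,0)+\frac1K\int_0^t\av W(x-\sigma v,t-\sigma)\,\ud\sigma\,,
\end{equation}
and the same holds with the species exchanged. Integration in $x$ and $v$ gives first $\int\av W(t)\,\ud x\ge\int\av w(0)\,\ud x$, and then
\[
 \int_{\T^3}\av U(t)\,\ud x\ge\int_{\T^3}\av u(0)\,\ud x+\frac tK\int_{\T^3}\av w(0)\,\ud x\ge\frac\mu K\qquad\text{for }t\ge1\,.
\]
Now average \eqref{duhamel} and its counterpart in $v$ only, and insert one into the other. For $t\ge5$, by \eqref{two-flights},
\[
 \av U(t)\ge\frac1{K^2}\int_1^2\!\!\int_1^2k^1_\sigma*k^2_\tau*\av U(t-\sigma-\tau)\,\ud\tau\,\ud\sigma\ge\frac{c\mu}{K^3}\,.
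\]
By symmetry this bound also holds for $\av W$. A last use of \eqref{duhamel}, with $t=6$ and $0\le\sigma\le1$, gives $U(6)\ge c\mu/K^4$, and
likewise for $W$.
\end{proof}

\begin{theorem}\label{decay}
Under \eqref{ass:chi} and \eqref{ass:data}, the solution of \eqref{nonlin} satisfies, for all $(x,v,t)$,
\[
 |f-\rho_\infty\chi_1|\le2K^3e^{-\lambda t}\chi_1\,,\qquad |g-\chi_2/\rho_\infty|\le2K^3e^{-\lambda t}\chi_2\,.
\]
In particular,
\[
 \|f(t)-\rho_\infty\chi_1\|_{L^2(\ud x\,\ud v/\chi_1)}+\|g(t)-\chi_2/\rho_\infty\|_{L^2(\ud x\,\ud v/\chi_2)}\le4K^3e^{-\lambda t}\,.
\]
\end{theorem}

\begin{proof}
Let $M(t)=\sup_{x,v}\max\{p,1/q\}\in[1/K,K]$. By Theorem~\ref{existence}, restarted at any time, this function is nonincreasing. Fix $t$ and write
$M=M(t)$. The constant pair $(M,1/M)$ solves \eqref{pq}. From time $t$ on,
\[
 u=M-p\,,\qquad w=q-1/M
\]
is therefore a nonnegative solution of \eqref{lin}, with $a=p$ and $b=1/M$. By \eqref{rhoinf} its mass is
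\[
 \mu=\Big(M-\frac1M\Big)-\Big(\rho_\infty-\frac1{\rho_\infty}\Big)=(M-\rho_\infty)\Big(1+\frac1{M\rho_\infty}\Big)\,,
\]
whence $\mu\ge M-\rho_\infty\ge0$. At time $t+6$, Lemma~\ref{spreading} gives $M-p\ge\kappa\mu$ and $M-1/q=Mw/q\ge\kappa\mu/K^2$. Consequently
\[
 M(t+6)-\rho_\infty\le\Big(1-\frac\kappa{K^2}\Big)\big(M(t)-\rho_\infty\big)\le e^{-6\lambda}\big(M(t)-\rho_\infty\big)\,.
\]
Iterating, and using $e^{6\lambda}\le2$, we obtain the first of the inequalities
\[
 \max\{p,1/q\}\le\rho_\infty+2Ke^{-\lambda t}\,,\qquad \max\{q,1/p\}\le1/\rho_\infty+2Ke^{-\lambda t}\,.
\]
The second follows by exchanging the species. Since $s\mapsto1/s$ has Lipschitz constant $K^2$ on $[1/K,K]$, together they bound
$|p-\rho_\infty|$ and $|q-1/\rho_\infty|$ by $2K^3e^{-\lambda t}$.
\end{proof}

\subsection{Decay in weighted $H^1$}\label{sec:H1}
Derivatives in $x$ are limits of differences of solutions, so we need an $L^2$ estimate for \eqref{lin} which is linear in the data. Below, $C$
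denotes constants independent of $t$.

\begin{lemma}\label{L2}
Suppose that $|a-\rho_\infty|+|b-1/\rho_\infty|\le C_0e^{-\lambda t}$. Then solutions of \eqref{lin} with bounded data and zero mass satisfy
$\|Z(t)\|_2\le Ce^{-\lambda t/2}\|Z(0)\|_2$, with $C$ depending only on $K$, $\eta$, and $C_0$.
\end{lemma}

\begin{proof}
Let $S(t)$ be the solution operator. We start with Doeblin's argument. If $\mu(Z)=0$, the positive and negative parts $Z^\pm$ have the same mass
$\nu=\|Z\|_1/2$. By Lemma~\ref{spreading}, both $S(6)Z^\pm-\kappa\nu(1,1)$ are nonnegative, with mass $(1-2\kappa)\nu$. Subtracting them gives
$\|S(6)Z\|_1\le(1-2\kappa)\|Z\|_1$. This can be repeated on each time interval of length $6$. As $2\kappa\ge6\lambda$, we find
$\|S(t)Z\|_1\le2e^{-\lambda t}\|Z\|_1$.

Next let $z(t)=\exp\big(K^2C_0\int_0^te^{-\lambda s}\,\ud s\big)$, a bounded function. For the pair $(\rho_\infty z,z/\rho_\infty)$, both right
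hand sides of \eqref{lin} are at most $KC_0e^{-\lambda t}z=z'/K$, and both left hand sides are at least $z'/K$. It is thus a supersolution, and
Lemma~\ref{contraction} shows that $S(t)$ is bounded on $L^\infty$ uniformly in $t$.

The operator $Z\mapsto S(t)\big(Z-\mu(Z)(\frac12,\frac12)\big)$ therefore has norm at most $Ce^{-\lambda t}$ on $L^1$ and at most $C$ on $L^\infty$.
By the Riesz--Thorin theorem, its norm on $L^2$ is at most a constant times the geometric mean of these two bounds.
\end{proof}

For $F=(f,g)$ let $\|F\|$ be the norm of $L^2(\ud x\,\ud v/\chi_1)\times L^2(\ud x\,\ud v/\chi_2)$, so that $\|F\|=\|(p,q)\|_2$. Let
$\|F\|_{H^1}^2=\|F\|^2+\|\nabla_xF\|^2+\|\nabla_vF\|^2$, $F_0=(f_0,g_0)$, and $F_\infty=(\rho_\infty\chi_1,\chi_2/\rho_\infty)$.

\begin{theorem}\label{H1}
Assume \eqref{ass:chi} and \eqref{ass:data}. If $\tilde F$ is a second solution, whose data satisfy \eqref{ass:data} and give the same
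$\rho_\infty$, then
\begin{equation}\label{stab}
 \|F(t)-\tilde F(t)\|\le Ce^{-\lambda t/2}\|F_0-\tilde F_0\|\,.
\end{equation}
If $F_0$ and $F_\infty$ have finite $H^1$ norm, then $\|F(t)-F_\infty\|_{H^1}\le Ce^{-\lambda t/2}$, where $C$ also depends on these two norms.
\end{theorem}

\begin{proof}
The difference \eqref{diff} has zero mass. By Theorem~\ref{decay}, its coefficients $a=\tilde p$ and $b=q$ satisfy the hypothesis of
Lemma~\ref{L2}. This proves \eqref{stab}. Choosing $\tilde F(x,v,t)=F(x+y,v,t)$, dividing by $|y|$, and letting $y\to0$, we get
\[
 \|\nabla_xF(t)\|\le Ce^{-\lambda t/2}\|\nabla_xF_0\|\,.
\]
The function $\varphi=f-\rho_\infty\chi_1$ solves $(\D+\rho_g)\varphi=(1-\rho_\infty\rho_g)\chi_1$. Since $\rho_g$ does not depend on $v$,
\[
 (\D+\rho_g)\nabla_v\varphi=-\nabla_x\varphi+(1-\rho_\infty\rho_g)\nabla_v\chi_1\,.
\]
(To justify this, write Duhamel's formula for difference quotients in $v$ and pass to the limit in $L^1$, which contains
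$L^2(\ud x\,\ud v/\chi_1)$.) In $L^2(\ud x\,\ud v/\chi_1)$ the right hand side is $O(e^{-\lambda t/2})$, by the previous estimate and
Theorem~\ref{decay}, and free transport is an isometry. As $\rho_g\ge1/K>\lambda/2$, Duhamel's formula shows that $\nabla_v\varphi$ is
$O(e^{-\lambda t/2})$ in this space. The second species is treated in the same way.
\end{proof}

\begin{remark}\rm
Theorem~4 of \cite{NS} assumes $\chi_j\in W^{1,\infty}$ instead of $\|F_\infty\|_{H^1}<\infty$. Nothing is lost, since the latter condition is
forced by the conclusion of that theorem at $t=0$. The choice $\tilde F=F_\infty$ in \eqref{stab} gives the estimate of \cite{FPS} for the system
\eqref{nonlin}. Finally, the linearization of \eqref{nonlin} at $F_\infty$ is \eqref{lin} with $a=\rho_\infty$, $b=1/\rho_\infty$, for the
perturbation $(\chi_1u,-\chi_2w)$. Lemma~\ref{L2}, extended to $L^2$ data by density, and the above treatment of derivatives therefore also give
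the linear decay results of \cite{NS}.
\end{remark}

\section{Rigorous macroscopic limit}\label{sec:limit}
In the diffusive scaling the equations become
\begin{equation}\label{rescaled}
 \epsilon^2\partial_tp+\epsilon v\cdot\nabla_xp=1-\av qp\,,\qquad
 \epsilon^2\partial_tq+\epsilon v\cdot\nabla_xq=1-\av pq\,.
\end{equation}
As in \cite{NS}, the data $(f_0,g_0)$ do not depend on $\epsilon$. Our compactness argument makes use of this. We assume in addition
\begin{equation}\label{ass:mom}
 \int_{\R^3}|v|^2\chi_j\,\ud v<\infty\,,\qquad \int_{\R^3}v\chi_j\,\ud v=0\,,\qquad j=1,2\,,
\end{equation}
and set $D_j=\int v\otimes v\,\chi_j\,\ud v$. Theorem~\ref{existence}, the system \eqref{lin}, and Lemma~\ref{contraction} carry over, with the
same proofs, when $\D$ is replaced by $\epsilon^2\partial_t+\epsilon v\cdot\nabla_x$. First we bound the reaction terms.

\begin{lemma}\label{uniform}
The functions $r_1=(1-\av qp)/\epsilon$ and $r_2=(1-\av pq)/\epsilon$ satisfy $\int_0^\infty\|(r_1,r_2)\|_2^2\,\ud t\le C$, uniformly in
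$\epsilon$.
\end{lemma}

\begin{proof}
The entropy $H=\int\big(\av{p\ln p-p}+\av{q\ln q-q}\big)\,\ud x$ is bounded in terms of $K$. With primes indicating evaluation at $v'$,
\[
 -\epsilon^2\frac{\ud H}{\ud t}=\iiint(pq'-1)\ln(pq')\,\chi_1\chi_2'\,\ud v'\ud v\,\ud x
 \ge\frac1{K^2}\iiint(pq'-1)^2\chi_1\chi_2'\,\ud v'\ud v\,\ud x\,,
\]
because $pq'\le K^2$. Integrate in time, and apply Jensen's inequality in $v'$ for $r_1$ and in $v$ for $r_2$.
\end{proof}

\begin{theorem}\label{limit}
Assume \eqref{ass:chi}, \eqref{ass:data}, and \eqref{ass:mom}. Every sequence $\epsilon\to0$ has a subsequence along which $F=(p\chi_1,q\chi_2)$
satisfies
\[
 \int_0^T\big\|F-(\rho\chi_1,\chi_2/\rho)\big\|^2\,\ud t\to0\qquad\text{for all }T>0\,,
\]
where $\rho_-\le\rho(x,t)\le\rho_+$. There are $J_1,J_2\in L^2(\T^3\times(0,\infty))^3$ such that, as distributions,
\begin{equation}\label{macro}
 \partial_t\Big(\rho-\frac1\rho\Big)+\nabla_x\cdot(J_1-J_2)=0\,,\qquad \frac{J_1}\rho=-D_1\nabla_x\rho\,,\qquad
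 \rho J_2=-D_2\nabla_x\frac1\rho\,.
\end{equation}
Moreover $\rho-1/\rho\in C([0,\infty);L^2(\T^3))$, with initial value $\rho_{f_0}-\rho_{g_0}$.
\end{theorem}

\begin{proof}
By \eqref{ass:mom} and Lemma~\ref{uniform}, the fluxes
\[
 J_1^\epsilon=\frac{\av{vp}}\epsilon=-\frac{\av{vr_1}}{\av q}\,,\qquad J_2^\epsilon=\frac{\av{vq}}\epsilon=-\frac{\av{vr_2}}{\av p}
\]
are bounded in $L^2(\T^3\times(0,\infty))$. Along a subsequence they have weak limits $J_1$ and $J_2$. The difference $m^\epsilon=\av p-\av q$ obeys
\begin{equation}\label{cons}
 \partial_tm^\epsilon+\nabla_x\cdot(J_1^\epsilon-J_2^\epsilon)=0\,,
\end{equation}
and is therefore equicontinuous in time with values in $H^{-1}(\T^3)$. Lemma~\ref{contraction}, applied to the difference between the solution and
its translate by $y$, gives
\[
 \|m^\epsilon(\cdot+y,t)-m^\epsilon(\cdot,t)\|_{L^1(\T^3)}
 \le\iint\big|F_0(x+y,v)-F_0(x,v)\big|\,\ud v\,\ud x\,,
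\]
where $|(f,g)|=|f|+|g|$. The right hand side is independent of $\epsilon$ and $t$, and vanishes as $y\to0$. Since also $|m^\epsilon|\le K$, the
Kolmogorov--Riesz criterion places all $m^\epsilon(t)$ in one compact subset of $L^2(\T^3)$. On this set the distances of $L^2$ and $H^{-1}$ are
uniformly equivalent. By the Arzel\`a--Ascoli theorem, a further subsequence converges to some $m$ in $C([0,T];L^2(\T^3))$ for every $T$, and
$m(0)=\rho_{f_0}-\rho_{g_0}$.

Define $\rho>0$ by $\rho-1/\rho=m$. The definitions of $r_1$ and $r_2$ give
\[
 \av p-\frac1{\av p}=m^\epsilon-\epsilon\frac{\av{r_2}}{\av p}\,,\qquad q=\frac{1-\epsilon r_2}{\av p}\,,\qquad p=\frac{1-\epsilon r_1}{\av q}\,.
\]
The inverse of $s\mapsto s-1/s$ is Lipschitz, so these identities yield in turn $\av p\to\rho$, $q\to1/\rho$, and $p\to\rho$ in the weighted $L^2$
spaces over $(0,T)$. This proves the convergence statement and the bounds on $\rho$.

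The first equation of \eqref{macro} is the limit of \eqref{cons}. For the second, take the first moment of the equation for $p$:
\[
 \epsilon\,\partial_t\av{vp}+\nabla_x\cdot\av{v\otimes v\,p}=\av{vr_1}=-\av qJ_1^\epsilon\,.
\]
Here $\av{vp}$ is bounded, and $\av{v\otimes v\,p}\to\rho D_1$ in $L^1(\T^3\times(0,T))$ by dominated convergence. The right hand side is the
product of a strongly and a weakly convergent factor, and tends to $-J_1/\rho$ in the sense of distributions. The third equation follows in the
same way from the equation for $q$.
\end{proof}

As $D_1$ is positive definite, \eqref{macro} implies $\nabla_x\rho\in L^2$. Eliminating the fluxes, we arrive at the nonlinear diffusion equation
\[
 \partial_t\Big(\rho-\frac1\rho\Big)=\nabla_x\cdot\Big[\Big(\rho D_1+\frac{D_2}{\rho^3}\Big)\nabla_x\rho\Big]\,.
\]

\end{document}
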